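\documentclass[twoside,reqno]{amsart}
\numberwithin{equation}{section}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bp}{{\bar p}}
\newcommand{\bq}{{\bar q}}
\newcommand{\rH}{\widetilde{H}}
\newcommand{\APL}{A_{PL}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\tE}{\widetilde{E}}

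\begin{document}
\title[Intersection Spaces and Rational Cotruncation]{Intersection Spaces, Rational Cotruncation and Poincar\'e Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Banagl and Chriestenson proved Poincar\'e duality for the intersection spaces of a two strata pseudomanifold, assuming that the link has equivariant Moore approximations in two cutoff degrees $k,l$ and that their local duality obstructions vanish. We show that dual intersection spaces exist with neither assumption, and in any stratification depth, if the dimension $b$ of the singular set is at most $\min(k,l)$. This bound is sharp. For $b<2\min(k,l)$ we give a necessary and sufficient condition in terms of cup products. For $b\leq 3l-2$, one Moore approximation of degree $k$ suffices and no obstruction has to vanish. Flat link bundles with compact structure group are treated in all dimensions when $k,l\geq 2$. As an application, every normal projective threefold has an intersection space that becomes a rational Poincar\'e duality space after one cell is attached.
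\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Intersection homology \cite{gm1}, \cite{gm2} restores Poincar\'e duality on a singular space by changing its chain complex. Banagl's theory of intersection spaces \cite{BA} changes the space instead. Given a closed oriented $n$-dimensional pseudomanifold $X$ and complementary perversities $\bp,\bq$, one modifies $X$ near its singular set to obtain spaces $I^\bp X$ and $I^\bq X$ with
\begin{equation}\label{equ.pd}
\rH^r(I^\bp X;\Q)\cong \rH_{n-r}(I^\bq X;\Q).
\end{equation}
Since these are spaces, they carry cup products and generalized cohomology groups. They were constructed in \cite{BA} for isolated singularities and for product link bundles, with simply connected links.

The basic result on twisted link bundles is due to Banagl and Chriestenson \cite[Theorem 9.5]{BC}. Suppose that $X$ has two strata and that the singular one has dimension $b$. Put $c=n-b-1$, $k=c-\bp(c+1)$ and $l=c-\bq(c+1)$. Their theorem yields \eqref{equ.pd} under two hypotheses:
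\begin{enumerate}
\item[(H1)] the link has equivariant Moore approximations of degrees $k$ and $l$;
\item[(H2)] the local duality obstructions of these approximations vanish.
\end{enumerate}
Either hypothesis can fail. The second is verified in \cite{BC} for product bundles, and for flat bundles whose base has finite fundamental group.

Later work has mostly either kept strong assumptions on the link bundles or given up spaces. Agust\'in and Fern\'andez de Bobadilla \cite{AB} developed an obstruction theory in arbitrary depth and a sheaf theoretic version, the intersection space complex. In depth one they proved duality for the generic Betti numbers of these complexes, and they asked whether the existence of a complex implies the existence of a space. With Essig \cite{AEB} they proved duality for spaces with compatibly trivialized link bundles, and recorded the general question of existence and duality as open. For flat link bundles with isometric structure group, Banagl \cite{BAfol} constructed a de Rham complex satisfying duality. The work closest to ours is that of Geske \cite{GE}. His algebraic intersection spaces exist in great generality and can always be chosen to satisfy duality, but they are chain complexes and have no cup product.

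The present paper produces actual spaces. Let $X$ have any depth, let $b$ be the dimension of its singular set, and define $k,l$ as above. Removing a neighborhood of the singular set leaves a manifold $M$ with boundary $E$. Our intersection spaces have the form $M\cup_E Q$, like the intersection spaces via cotruncation of \cite{BC}. We impose on $E\to Q$ the cohomological condition satisfied by the fiberwise cotruncation, but we do not ask that $Q$ be built fiber by fiber. The main result, Theorem \ref{thm.main}, contains the theorem of Banagl and Chriestenson and adds the following.
\begin{enumerate}
\item If $b\leq\min(k,l)$, then intersection spaces satisfying \eqref{equ.pd} always exist. Neither (H1) nor (H2) is needed.
\item If $b\leq 2\min(k,l)-1$, then a dual pair exists if and only if $H^*(E)$ contains a suitable pair of orthogonal subrings.
\item If a Moore approximation of degree $k$ is given and $b\leq 3l-2$, then the space $I^\bp X$ of \cite{BC} has a dual $I^\bq X$. Thus (H2) and half of (H1) are not needed. If the approximation is an embedding, this holds for all $b$.
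\item If the link bundle is flat with compact structure group and $k,l\geq 2$, then a dual pair exists for all $b$ and for any fundamental group of the base.
\end{enumerate}
By (3), hypothesis (H2) can be deleted from the theorem of Banagl and Chriestenson whenever $5b\leq 3n-4$, provided one of the two spaces is chosen anew (Corollary \ref{cor.bc}).

Sections \ref{sec.boundary} and \ref{sec.trunc} set up truncations and cotruncations, following \cite{BC} and \cite{GE}. In Section \ref{sec.real} we realize cotruncations by means of Sullivan's theory. Section \ref{sec.dual} dualizes a truncation. The difficulty there is that duality provides only a module over the cochain algebra of $E$, whereas a space requires a commutative algebra. We obtain the algebra with the help of an Euler derivation. Flat bundles are the subject of Section \ref{sec.flat}, and the main theorem is proved in Section \ref{sec.main}.

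In Section \ref{sec.witt} we turn to Witt spaces. Klimczak \cite{KL} showed for isolated singularities that attaching one cell makes the intersection space a rational Poincar\'e duality space. Wrazidlo \cite{WR} extended this to depth one under (H1) and a condition on a Hurewicz map. He deduced that condition from (H2) when $n<3\max(k,l)$ and the cotruncation is simply connected. We obtain such a completion for every Witt space with $n\leq 3\max(k,l)$ and singular set of codimension at least $3$, in any depth, and we compute its signature (Theorem \ref{thm.witt}). This covers all projective varieties of dimension $d\geq 2$ whose singular locus has dimension at most $d/3$.

Section \ref{sec.examples} contains examples. For every even $k\leq l$ there is a space with $b=k+1$ that has an intersection space complex but no $\bp$-cotruncation. So the bound in (1) is sharp, and the question of \cite{AB} has a negative answer. We do not know whether the bound $b\leq 3l-2$ in (3) is necessary.

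\emph{On notation}: Coefficients are rational. Subspaces of graded vector spaces are graded, and $V^\dagger$ is the dual of $V$. A \emph{subring} is a subspace closed under products; it need not contain $1$. We write $\Lambda V$ for the free graded commutative algebra on $V$ and $\Lambda^+V$ for its augmentation ideal.

\section{The Boundary of the Regular Part}\label{sec.boundary}

Let $X$ be a compact oriented stratified pseudomanifold of dimension $n$, without boundary and without strata of codimension one. We assume that $X$ is either a PL pseudomanifold of any depth or a two strata Thom--Mather space as in \cite{BC}. Its singular set $\Sigma$ is nonempty, of dimension $b$. Let $T$ be a closed regular neighborhood of $\Sigma$ in the first case, and the cone bundle neighborhood in the second. Then
\[ X=M\cup_E T, \]
where $M$ is a compact oriented manifold with boundary $E$, and $T$ is a compact oriented $\partial$-stratified pseudomanifold with boundary $E$. The inclusion $E\subset T\setminus\Sigma$ is a homotopy equivalence.

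Fix complementary Goresky--MacPherson perversities $\bp,\bq$, and put
\[ k=\bq(n-b)+1,\qquad l=\bp(n-b)+1. \]
These are the numbers of the introduction. They are positive, and $k+l=n-b$.

For $x\in H^*(E)$ let $\int x$ be the value of $x$ on $[E]$; it is zero outside degree $n-1$. The pairing $(x,y)\mapsto\int xy$ is nondegenerate and graded symmetric, and $\perp$ will refer to it. With $I_\bp H^*=(I^\bp H_*)^\dagger$, set
\[ Z_\bp=\im\bigl(I_\bp H^*(T)\to H^*(E)\bigr). \]

\begin{lemma}\label{lem.z}
We have $Z_\bq=Z_\bp^\perp$. Moreover, $Z^i_\bp=H^i(E)$ for $i<k$, and $Z^i_\bp=0$ for $i\geq b+k$.
\end{lemma}
\begin{proof}
Lefschetz duality \cite[Theorem 7.10]{FM} is an isomorphism $I_\bp H^r(T)\cong I^\bq H_{n-r}(T,E)$. Up to sign and Poincar\'e duality on $E$, it identifies restriction to $E$ with the boundary map to $H_{n-r-1}(E)$. Hence Poincar\'e duality carries $Z_\bp$ onto the kernel of $H_*(E)\to I^\bq H_*(T)$. This kernel is the annihilator of $Z_\bq$, which proves the first claim.

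A singular stratum has codimension $s\geq n-b$. Since $\bq$ is nondecreasing, for $i\leq k$ we have
\[ i-s+\bp(s)=i-2-\bq(s)\leq i-1-k<0. \]
So a $\bp$-allowable $i$-simplex with $i\leq k$ misses $\Sigma$. Consequently $H_i(T\setminus\Sigma)\to I^\bp H_i(T)$ is bijective for $i<k$, and $Z^i_\bp=H^i(E)$ in these degrees. In the same way $Z^i_\bq=H^i(E)$ for $i<l$. Passing to orthogonal complements gives $Z^i_\bp=0$ for $i\geq n-l=b+k$.
\end{proof}

\begin{remark}\label{rem.sheaf}
Let $X$ have two strata, with link bundle $\pi:E\to B=\Sigma$ and link $L$. By Deligne's description of the intersection chain sheaf \cite{gm2},
\[ I_\bp H^*(T)=\mathbb{H}^*(B;\tau_{<k}R\pi_*\Q), \]
and restriction to $E$ is induced by $\tau_{<k}R\pi_*\Q\to R\pi_*\Q$. Suppose that a subspace $H\subset H^*(E)$ restricts isomorphically onto the cohomology of each fiber. Then $R\pi_*\Q\cong\bigoplus_i H^i[-i]$. Therefore $Z_\bp=H^*(B)\otimes H^{<k}$ inside $H^*(E)=H^*(B)\otimes H$.
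\end{remark}

\section{Truncation and Cotruncation}\label{sec.trunc}

\begin{definition}\label{def.trunc}
A \emph{$\bp$-truncation} is a map $f:K\to E$ such that $f^*$ restricts to an isomorphism $Z_\bp\to H^*(K)$.

A \emph{$\bp$-cotruncation} is a map $\gamma:E\to Q$ to a pointed space such that $\gamma^*:\rH^*(Q)\to H^*(E)$ is injective and its image $J(\gamma)$ is a complement of $Z_\bp$. We say that $\gamma$ \emph{realizes} $J(\gamma)$.

A $\bp$-cotruncation $\gamma$ and a $\bq$-cotruncation $\gamma'$ are \emph{dual} if $J(\gamma')=J(\gamma)^\perp$.
\end{definition}

Truncations are the topological intersection approximations of Geske \cite{GE}. A truncation $f$ gives the cotruncation $E\to\cone(f)$, which realizes the ideal $\ker f^*$. For a general cotruncation, $J(\gamma)$ is only a subring.

Let $J$ be any complement of $Z_\bp$. By Lemma \ref{lem.z}, $J^\perp$ is a complement of $Z_\bq$, and
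\begin{equation}\label{equ.range}
J^i=0\ \text{ for } i<k,\qquad J^i=H^i(E)\ \text{ for } i\geq b+k.
\end{equation}
If $J'$ is a complement of $Z_\bq$ orthogonal to $J$, then $J'=J^\perp$ by counting dimensions.

\begin{example}\label{ex.bc}
Let $X$ have two strata, and let $L_{<k}\to L$ be an equivariant Moore approximation for some structure group of the link bundle. The associated fiberwise truncation $F_{<k}:\operatorname{ft}_{<k}E\to E$ is a $\bp$-truncation by \cite[Proposition 6.5]{BC}. The map $C_{\geq k}:E\to Q_{\geq k}E$ of \cite{BC} is a $\bp$-cotruncation realizing $\ker F_{<k}^*$, by \cite[Lemma 6.6]{BC}. Given a second approximation of degree $l$, the local duality obstructions are the products of degree $n-1$ between $J(C_{\geq k})$ and $J(C_{\geq l})$. Both subspaces are ideals, so these products vanish exactly when the subspaces are orthogonal. Thus (H2) says that $C_{\geq k}$ and $C_{\geq l}$ are dual.
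\end{example}

\begin{proposition}\label{prop.embedded}
Let $K\subset E$ be a compact, locally contractible subspace whose inclusion $f$ is a $\bp$-truncation. Then $E\setminus K\subset E$ is a $\bq$-truncation, and the two associated cotruncations are dual.
\end{proposition}
\begin{proof}
Cap product gives $H^{n-1-i}(K)\cong H_i(E,E\setminus K)$, compatibly with Poincar\'e duality on $E$ \cite[Theorem 3.44]{HA}. Since $f^*$ is onto, so is $H_*(E)\to H_*(E,E\setminus K)$. Hence $H_*(E\setminus K)\to H_*(E)$ is injective, and its image is Poincar\'e dual to $\ker f^*$. Equivalently, $H^*(E)\to H^*(E\setminus K)$ is onto with kernel $(\ker f^*)^\perp$. This kernel is a complement of $Z_\bq$.
\end{proof}

In particular, suppose that $L_{<k}$ is an invariant, compact, locally contractible subspace of $L$. The same argument, applied to $L$, shows that $L\setminus L_{<k}$ is an equivariant Moore approximation of degree $l$. By the proposition, this pair of approximations satisfies (H2).

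\section{Realization of Subrings}\label{sec.real}

An \emph{algebra} will mean a commutative differential graded algebra over $\Q$, not necessarily unital. Let $A=\APL(E)$ be the algebra of rational polynomial forms on $E$. Integration over a fixed fundamental cycle is a linear form $\int:A\to\Q$ that vanishes on coboundaries and induces $\int$ on $H^*(E)$.

\begin{lemma}\label{lem.sullivan}
Let $S$ be an algebra concentrated in degrees $\geq 2$, and let $\psi:S\to A$ be a morphism that is injective on cohomology. Then there is a map $\gamma:E\to Q$ to a simply connected CW complex such that $\gamma^*:\rH^*(Q)\to H^*(E)$ is injective and has the same image as $\psi^*$.

If $\int\psi(st)=0$ for all $s,t\in S$, then $\gamma_*[E]$ lies in the image of the rational Hurewicz homomorphism of $Q$.
\end{lemma}
\begin{proof}
The unital algebra $\Q\oplus S$ has finite-dimensional cohomology, with $H^0=\Q$ and $H^1=0$. So it has a minimal Sullivan model $\Lambda V\to\Q\oplus S$ with $V=V^{\geq 2}$ of finite type \cite[Proposition 12.2]{FHT}. Let $\mu:\Lambda V\to A$ be the composite with $\psi$, and let $Q$ be the spatial realization of $\Lambda V$. By \cite[Theorem 17.10]{FHT}, $Q$ is simply connected, $H^*(Q)=H(\Lambda V)$, and $\pi_i(Q)=(V^i)^\dagger$. The morphism $\mu$ is adjoint to a map from the realization of the singular complex of $E$ to $Q$. As $E$ has the homotopy type of a CW complex, we obtain $\gamma:E\to Q$ with $\gamma^*=\mu^*$.

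The Hurewicz image of $u\in(V^i)^\dagger$ evaluates on a cocycle of $\Lambda V$ by applying $u$ to its linear part, up to sign \cite[\S 13(c), \S 15(d)]{FHT}. The class $\gamma_*[E]$ evaluates on a cocycle $\omega$ as $\int\mu(\omega)$. Under the additional hypothesis, $\int\mu$ vanishes on $\Lambda^{\geq 2}V$. Then $\gamma_*[E]$ is the Hurewicz image of $\pm\int\mu|_{V^{n-1}}$.
\end{proof}

The next lemma shows that only the low degrees of $S$ need care.

\begin{lemma}\label{lem.kill}
Let $m\geq 2$ and $N\geq 2m$, and let $J\subset H^*(E)$ be a subspace with $J^i=H^i(E)$ for $i\geq N$. Let $S_0$ be an algebra concentrated in degrees $\geq m$. Let $\psi:S_0\to A$ be a morphism such that $\psi^*$ has image $J$ and is injective in degrees $\leq N-m$.

Then one can successively adjoin free generators $v$ of degree $\geq N-m$ to $S_0$, and extend $\psi$, so that the resulting algebra $S$ satisfies $\psi^*:H(S)\cong J$. At each step, $\psi(v)$ may be any primitive of $\psi(dv)$.
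\end{lemma}
\begin{proof}
Let $V$ be a copy of $\ker\psi^*$ with degrees lowered by one. It lies in degrees $\geq N-m\geq m$. Form
\[ S_1=S_0\oplus\bigl((\Q\oplus S_0)\otimes\Lambda^+V\bigr). \]
For $v$ in a basis of $V$, let $dv\in S_0$ be a cocycle representing the corresponding class, and let $\psi(v)$ be a primitive of $\psi(dv)$.

Every product involving an element of $V$ has degree at least $N$. So $S_1=S_0\oplus V$ in degrees $<N$. If $s+v$ is a cocycle in such a degree, then $dv$ is exact in $S_0$, whence $v=0$. Thus for $i<N$ the map $H^i(S_0)\to H^i(S_1)$ is onto, and it kills $\ker\psi^*$. It follows that $\psi^*:H^i(S_1)\to J^i$ is bijective for $i<N$. For $i\geq N$ the image of $H^i(S_1)$ is $H^i(E)=J^i$.

Hence $S_1$ again satisfies the hypotheses. Iterate, and let $S=\bigcup_j S_j$. The image of $H(S)$ is $J$. A class in the kernel comes from some $S_j$ and dies in $S_{j+1}$.
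\end{proof}

We call $E$ \emph{formal} if $A$ is connected to $(H^*(E),0)$ by quasi-isomorphisms of unital algebras.

\begin{proposition}\label{prop.subring}
A complement $J$ of $Z_\bp$ is realized by a $\bp$-cotruncation in each of the following cases:
\begin{enumerate}
\item[(a)] $b\leq k$;
\item[(b)] $b\leq 2k-1$ and $J$ is a subring;
\item[(c)] $k\geq 2$, $E$ is formal, and $J$ is a subring.
\end{enumerate}
\end{proposition}
\begin{proof}
In case (a), products of elements of $J$ have degree at least $2k\geq b+k$. By \eqref{equ.range}, $J$ is a subring. So (a) follows from (b).

(b) Suppose first that $k=1$. Then $b\leq 1$, so $J^0=0$ and $J^i=H^i(E)$ for $i\geq 2$. Attach to $E$ the cone on a set containing one point of each component. Then attach $2$-cells along loops representing a basis of the annihilator of $J^1$ in $H_1(E)$. The inclusion of $E$ into the resulting space realizes $J$.

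Now let $k\geq 2$. Take $S_0=\Lambda^+J$ with zero differential. A linear choice of representing cocycles $J\to A$ extends to a morphism $\psi:S_0\to A$. Since $J$ is a subring, $\psi^*$ has image $J$. In degrees $\leq 2k-1$ we have $S_0=J$, so $\psi^*$ is injective there. Apply Lemma \ref{lem.kill} with $m=k$ and $N=3k-1\geq b+k$, and then Lemma \ref{lem.sullivan}.

(c) We may assume that the quasi-isomorphisms between $A$ and $H^*(E)$ induce the identity on cohomology. Let $\Lambda V$ be the minimal model of $(\Q\oplus J,0)$; here $V=V^{\geq 2}$. The composite $\Lambda V\to\Q\oplus J\subset H^*(E)$ lifts up to homotopy through these quasi-isomorphisms \cite[Proposition 12.9]{FHT}. Apply Lemma \ref{lem.sullivan} to the resulting morphism $\Lambda^+V\to A$.
\end{proof}

\section{The Dual of a Truncation}\label{sec.dual}

A truncation $K\to E$ need not be homotopic to an embedding, so it has no complement in general. It does have a dual differential module. Such modules occur in the work of Lambrechts and Stanley \cite{LS} on complements of embeddings, where they are made into algebras under a codimension hypothesis. We use the module in a different way, to control the first stage of a bigraded model in the sense of Halperin and Stasheff \cite{HS}.

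\begin{theorem}\label{thm.dual}
Let $f:K\to E$ be a $\bp$-truncation. If $b\leq 3l-2$, then $(\ker f^*)^\perp$ is realized by a $\bq$-cotruncation.
\end{theorem}
\begin{proof}
Put $I=\ker f^*$ and $J=I^\perp$. Since $I$ is an ideal complementary to $Z_\bp$, the subspace $J$ is an ideal complementary to $Z_\bq$. Thus $J^i=0$ for $i<l$, and $J^i=H^i(E)$ for $i\geq b+l$. If $l=1$, then $b\leq l$ and Proposition \ref{prop.subring}(a) applies to $\bq$. Assume $l\geq 2$.

\emph{Step 1: the dual module.} Let $A'$ be the algebra of polynomial forms on the mapping cylinder of $f$. Restriction $A'\to A$ is a quasi-isomorphism, through which we pull back $\int$. Restriction $A'\to\APL(K)$ is onto. Its kernel $\calI$ is a differential ideal, and $H(\calI)=I$ because $f^*$ is onto.

Let $\calD=\Hom(\calI,\Q)$, graded so that the linear forms on $\calI^{n-1-j}$ have degree $j$. This is a differential graded $A'$-module with $H(\calD)=I^\dagger$. The restriction of $\int$ to $\calI$ is a cocycle $e\in\calD^0$. So
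\[ \varepsilon:A'\longrightarrow\calD,\qquad \varepsilon(a)=a\cdot e, \]
is a morphism of differential graded modules. Up to sign, $\varepsilon^*$ sends $x\in H^*(E)$ to the linear form $y\mapsto\int xy$ on $I$. By Poincar\'e duality,
\begin{equation}\label{equ.eps}
\varepsilon^* \text{ is surjective, and } \ker\varepsilon^*=J.
\end{equation}

\emph{Step 2: a weighted algebra.} Let $V_0$ be a complement of $J\cdot J$ in $J$. It generates $J$ as a ring, since $J$ lies in positive degrees. Let $R\subset\Lambda^2V_0$ be the kernel of the multiplication $\Lambda^2V_0\to J$, and let $V_1$ be a copy of $R$ with degrees lowered by one. Define
\[ S_0=\Lambda^+(V_0\oplus V_1),\qquad dV_0=0,\qquad d:V_1\xrightarrow{\ \cong\ }R. \]
Give $V_0$ weight $1$ and $V_1$ weight $2$. The differential preserves weight, so $H(S_0)$ is the direct sum of its parts of weights $w\geq 1$.

\emph{Step 3: the Euler derivation.} Given a morphism $\psi:S_0\to A'$, regard $\calD$ as a graded symmetric $S_0$-bimodule through $\psi$. Then
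\[ D:S_0\longrightarrow\calD,\qquad D(s)=w\,\varepsilon\psi(s)\quad(s\text{ of weight }w), \]
is a derivation of degree $0$. We construct $\psi$ together with a derivation $\theta:S_0\to\calD$ of degree $-1$ such that
\begin{equation}\label{equ.euler}
d\theta+\theta d=D.
\end{equation}
Both $\psi$ and $\theta$ may be prescribed freely on generators, provided that $\psi$ commutes with $d$. The two sides of \eqref{equ.euler} are derivations, so it suffices to check the equation on generators.

For $x$ in a basis of $V_0$, let $\psi(x)$ be a cocycle representing $x$. By \eqref{equ.eps} we can choose $\theta(x)$ with $d\theta(x)=\varepsilon\psi(x)$. Then \eqref{equ.euler} holds on $\Lambda^+V_0$.

Let $v$ be a basis element of $V_1$ and put $r=dv\in R$. The cocycle $\psi(r)$ is exact, say $\psi(r)=da$. Equation \eqref{equ.euler} for $r$ reads $d\theta(r)=2\varepsilon\psi(r)$. Hence $2\varepsilon(a)-\theta(r)$ is a cocycle of $\calD$. Since $\varepsilon^*$ is onto, we can change $a$ by a cocycle so that $2\varepsilon(a)-\theta(r)$ becomes exact. Now put $\psi(v)=a$, and choose $\theta(v)$ with
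\[ d\theta(v)=2\varepsilon(a)-\theta(r). \]
This is \eqref{equ.euler} for $v$, and the construction is complete.

If $s\in S_0$ is a cocycle of weight $w$, then \eqref{equ.euler} gives $\varepsilon\psi(s)=\frac1w\,d\theta(s)$. By \eqref{equ.eps}, the class of $\psi(s)$ lies in $J$. Since $V_0$ generates $J$, the image of $\psi^*:H(S_0)\to H^*(E)$ is exactly $J$.

\emph{Step 4: conclusion.} The space $V_0$ lies in degrees $\geq l$, and $V_1$ lies in degrees $\geq 2l-1$. So in degrees $\leq 3l-2$ we have
\[ S_0=V_0\oplus\Lambda^2V_0\oplus V_1,\qquad H(S_0)=V_0\oplus(\Lambda^2V_0/R). \]
Thus $\psi^*$ is injective in these degrees, by the choice of $V_0$ and $R$. Compose $\psi$ with $A'\to A$. Apply Lemma \ref{lem.kill} with $m=l$ and $N=4l-2\geq b+l$, and then Lemma \ref{lem.sullivan}.
\end{proof}

\section{Flat Bundles}\label{sec.flat}

In this section $X$ has two strata, and its link bundle $\pi:E\to B$ is associated to a principal bundle $P\to B$ whose group $G$ is a compact Lie group. Let $G_0$ be the identity component and $\Gamma=G/G_0$. Then $\tB=P/G_0$ is a finite covering of $B$, and $P\to\tB$ is a principal $G_0$-bundle. If $P$ is flat, that is, has locally constant transition functions, then Chern--Weil theory shows that
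\begin{equation}\label{equ.char}
H^{>0}(BG_0)\longrightarrow H^*(\tB)\quad\text{is zero.}
\end{equation}
We use only this consequence of flatness. The idea is to cotruncate a cochain algebra of the link, as Banagl \cite{BAfol} does with real differential forms by Hodge theory. To obtain spaces we need a rational substitute.

\begin{theorem}\label{thm.flat}
If \eqref{equ.char} holds and $k,l\geq 2$, then there are dual cotruncations for $\bp$ and $\bq$.
\end{theorem}
\begin{proof}
Put $BG_0=EG/G_0$, $Y=EG\times_{G_0}L$ and $\tE=P\times_{G_0}L$. A classifying map $P\to EG$ exhibits $\tilde\pi:\tE\to\tB$ as the $\Gamma$-equivariant pullback of $Y\to BG_0$. We have $\APL(\tE)^\Gamma=A$.

The ring $H^*(BG_0)$ is a polynomial ring $\Lambda U$, and we may take $U$ to be $\Gamma$-invariant. By averaging, choose an equivariant linear map $z:U\to\APL(BG_0)$ selecting representing cocycles. By \eqref{equ.char} and averaging, there is an equivariant linear map $w:U\to\APL(\tB)$ such that $dw(u)$ is the pullback of $z(u)$. Let $sU$ be $U$ with degrees lowered by one. Define
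\[ \calL=\APL(Y)\otimes\Lambda(sU),\qquad d(su)=\text{the pullback of }z(u)\text{ to }Y. \]
Pulling back forms from $Y$, and sending $su$ to $\tilde\pi^*w(u)$, gives an equivariant morphism $\chi:\calL\to\APL(\tE)$.

Restrict $\chi$ to a fiber $L$ of $\tilde\pi$. The restriction kills $sU$, because $sU$ lies in positive degrees and $\APL(\mathrm{pt})=\Q$. Now $\Lambda U\otimes\Lambda(sU)$ is the Koszul resolution of $\Q$ over $\Lambda U$, and $z$ extends to a quasi-isomorphism $\Lambda U\to\APL(BG_0)$. So the restriction $\calL\to\APL(L)$ represents the natural map
\[ \APL(Y)\otimes^{\mathbf{L}}_{\APL(BG_0)}\Q\longrightarrow\APL(L). \]
Since $BG_0$ is simply connected, this is a quasi-isomorphism by the Eilenberg--Moore theorem (\cite[Theorem 15.3]{FHT}, applied to each component of $Y$). By the Leray--Hirsch theorem, the equivariant morphism
\[ \Psi:\APL(\tB)\otimes\calL\longrightarrow\APL(\tE),\qquad a\otimes\lambda\mapsto\tilde\pi^*(a)\chi(\lambda), \]
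is a quasi-isomorphism. Apply Remark \ref{rem.sheaf} to the sheaf $R\tilde\pi_*\Q$ on $\tB$ and take $\Gamma$-invariants. This gives
\[ H^*(E)=\bigl(H^*(\tB)\otimes H(\calL)\bigr)^\Gamma,\qquad Z_\bp=\bigl(H^*(\tB)\otimes H^{<k}(\calL)\bigr)^\Gamma, \]
and the same formula for $Z_\bq$ with $l$ in place of $k$.

For $j=k,l$, choose a $\Gamma$-invariant complement $C^j$ of $d\calL^{j-1}$ in $\calL^j$. Then $\calL_{\geq j}=C^j\oplus\calL^{>j}$ is a differential subalgebra with cohomology $H^{\geq j}(\calL)$. The algebra
\[ S_j=\bigl(\APL(\tB)\otimes\calL_{\geq j}\bigr)^\Gamma \]
is concentrated in degrees $\geq j\geq 2$, and $\Psi$ maps it to $A$. On cohomology this map is injective, with image
\[ J_j=\bigl(H^*(\tB)\otimes H^{\geq j}(\calL)\bigr)^\Gamma. \]
Thus $J_k$ is a complement of $Z_\bp$ and $J_l$ is a complement of $Z_\bq$. Both are realized, by Lemma \ref{lem.sullivan}. Finally, $H(\calL)\cong H^*(L)$ vanishes in degrees $\geq k+l=\dim L+1$. Hence $J_k\cdot J_l=0$, and so $J_l=J_k^\perp$.
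\end{proof}

\section{Intersection Spaces and Poincar\'e Duality}\label{sec.main}

\begin{definition}
The \emph{intersection space} of a $\bp$-cotruncation $\gamma:E\to Q$ is the homotopy pushout $I^\bp X=M\cup_E Q$ of $\gamma$ and the inclusion $i:E\to M$. It is based at the base point of $Q$. The intersection spaces of two dual cotruncations form a \emph{dual pair}.
\end{definition}

If $\gamma$ comes from a truncation $f$, then $I^\bp X\simeq\cone(i\circ f)$. For $\gamma=C_{\geq k}$ we recover the intersection space of \cite[Definitions 9.1, 9.2 and Lemma 9.3]{BC}. In general, the annihilator of $J(\gamma)$ in $H_*(E)$ is an algebraic intersection approximation in the sense of \cite{GE}, and $I^\bp X$ realizes the homology of the associated algebraic intersection space. As in those papers, the Betti numbers may depend on the choice made.

The following duality argument is essentially that of \cite{BC} and \cite{GE}.

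\begin{proposition}\label{prop.pd}
For a dual pair there are isomorphisms $\rH^r(I^\bp X)\cong\rH_{n-r}(I^\bq X)$. They are compatible with Lefschetz duality $H^r(M)\cong H_{n-r}(M,E)$ under the natural maps to these two groups.
\end{proposition}
\begin{proof}
Let $\gamma$ and $\gamma':E\to Q'$ be the dual cotruncations, and put $J=J(\gamma)$ and $J'=J(\gamma')=J^\perp$. Let $\delta:H^*(E)\to H^{*+1}(M,E)$ be the coboundary, and let $W=\im i^*=\ker\delta$. Lefschetz duality gives $W^\perp=W$.

Since $\gamma^*$ is injective, the Mayer--Vietoris sequence of $I^\bp X$ yields
\begin{equation}\label{equ.sesp}
0\to H^{r-1}(E)/(J+W)^{r-1}\to\rH^r(I^\bp X)\to\{a\in H^r(M)\mid i^*a\in J\}\to 0.
\end{equation}
The sequence of the pair $(I^\bq X,Q')$ yields
\begin{equation}\label{equ.sesq}
0\to H^{n-r}(M,E)/(\delta J')^{n-r}\to\rH^{n-r}(I^\bq X)\to(J'\cap W)^{n-r}\to 0.
\end{equation}
We have $(J'\cap W)^\perp=J+W$. So the first term of \eqref{equ.sesp} is dual to the last term of \eqref{equ.sesq}. For $a\in H^r(M)$ and $y\in H^{n-r-1}(E)$,
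\[ \langle a\cup\delta y,[M,E]\rangle=\pm\int (i^*a)\,y. \]
Thus $a$ annihilates $\delta J'$ if and only if $i^*a\in J'^{\perp}=J$. So Lefschetz duality identifies the last term of \eqref{equ.sesp} with the dual of the first term of \eqref{equ.sesq}. Splitting \eqref{equ.sesp} and the dual of \eqref{equ.sesq} gives the required isomorphism.
\end{proof}

\begin{theorem}\label{thm.main}
Let $X$ be a compact oriented $n$-dimensional pseudomanifold as in Section \ref{sec.boundary}, with singular set of dimension $b$. Let $\bp,\bq$ be complementary perversities, $k=\bq(n-b)+1$ and $l=\bp(n-b)+1$. Every dual pair of intersection spaces satisfies
\[ \rH^r(I^\bp X)\cong\rH_{n-r}(I^\bq X) \]
for all $r$. Dual pairs exist as follows.
\begin{enumerate}
\item If $b\leq\min(k,l)$, then a dual pair exists. In fact, every complement of $Z_\bp$ arises from one.
\item Suppose that $b\leq 2\min(k,l)-1$, or that $k,l\geq 2$ and $E$ is formal. Then a dual pair exists if and only if $Z_\bp$ has a complement $J$ such that $J$ and $J^\perp$ are subrings of $H^*(E)$.
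\item Let $f:K\to E$ be a $\bp$-truncation, for instance the fiberwise truncation given by an equivariant Moore approximation of degree $k$. Suppose that $b\leq 3l-2$, or that $f$ is the inclusion of a compact, locally contractible subspace. Then $I^\bp X=\cone(i\circ f)$ belongs to a dual pair.
\item Suppose that $X$ has two strata and $k,l\geq 2$. If the link bundle is flat with respect to a compact Lie structure group, or more generally satisfies \eqref{equ.char}, then a dual pair exists.
\end{enumerate}
\end{theorem}
\begin{proof}
Duality is Proposition \ref{prop.pd}. For (1), and for sufficiency in (2), apply Proposition \ref{prop.subring} to $(\bp,J)$ and to $(\bq,J^\perp)$. The condition in (2) is necessary because the image of $\rH^*(Q)$ is a subring. Part (3) follows from Theorem \ref{thm.dual} and Proposition \ref{prop.embedded}. Part (4) is Theorem \ref{thm.flat}.
\end{proof}

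By Example \ref{ex.bc}, the first assertion includes \cite[Theorem 9.5]{BC}.

\begin{corollary}\label{cor.bc}
Let $X$ have two strata, and suppose that $5b\leq 3n-4$. If the link has an equivariant Moore approximation of degree $\min(k,l)$, then the intersection space that \cite{BC} associates to it belongs to a dual pair.
\end{corollary}
\begin{proof}
By symmetry assume $k\leq l$. Then $l\geq(n-b)/2$, so $3l-2\geq b$. Apply Theorem \ref{thm.main}(3).
\end{proof}

\section{Witt Spaces and the Signature}\label{sec.witt}

Let $X$ be a Witt space, and let $\bp=\bar m$ and $\bq=\bar n$ be the lower and upper middle perversities. Then $k=\lceil(n-b)/2\rceil$. The natural map $I^{\bar m}H_*(T)\to I^{\bar n}H_*(T)$ is an isomorphism \cite{SI}. So $Z_{\bar m}=Z_{\bar n}$; call this subspace $Z$. By Lemma \ref{lem.z}, $Z=Z^\perp$ and $Z^i=H^i(E)$ for $i<k$. Hence $Z^i=0$ for $i\geq n-k$.

A cotruncation is \emph{self-dual} if $J(\gamma)=J(\gamma)^\perp$. Its intersection space $IX$ then serves for both middle perversities.

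\begin{theorem}\label{thm.witt}
Let $X$ be a compact oriented Witt space with $k\geq 2$ and $n\leq 4k-2$. A self-dual cotruncation exists if and only if $Z$ has a complement $J=J^\perp$ with $\int xyz=0$ for all $x,y,z\in J$. This is always so if $n\leq 3k$.

When it exists, the cotruncation can be chosen so that, for a suitable attaching map, $\widehat{IX}=IX\cup e^n$ is a rational Poincar\'e duality space of dimension $n$. If $4$ divides $n$, the intersection forms of $\widehat{IX}$ and $(M,E)$ define the same element of the Witt group $W(\Q)$. In particular, $\sigma(\widehat{IX})=\sigma(M,\partial M)$.
\end{theorem}
\begin{proof}
A subspace $J=J^\perp$ is a subring exactly when $\int xyz=0$ on $J$. So the condition is necessary.

Complements with $J=J^\perp$ always exist. Indeed, any complement $J_0$ is paired perfectly with $Z$. Define $\tau:J_0\to Z$ by $\int\tau(x)y=-\frac12\int xy$ for all $y\in J_0$, and let $J$ be the graph of $\tau$. If $n\leq 3k$, then triple products of elements of $J$ have degree at least $3k>n-1$, and the condition holds.

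Now let $J=J^\perp$ be a subring complementary to $Z$. We have $J^i=H^i(E)$ for $i\geq n-k$, hence for $i\geq 3k-1$. As in the proof of Proposition \ref{prop.subring}(b), apply Lemma \ref{lem.kill} to $S_0=\Lambda^+J$, with $m=k$ and $N=3k-1$. This gives $S=\Lambda^+(J\oplus V)$ with $V$ in degrees $\geq 2k-1$. For each new generator $v$, choose the primitive $\psi(v)$ so that
\[ \int\psi(x)\psi(v)=0\qquad\text{for all }x\in J. \]
This can be done by adding a cocycle, since every linear form on $J$ is given by pairing with a class in $H^*(E)$.

Consider a monomial in $S$ of degree $n-1\leq 4k-3$ with at least two factors. For degree reasons, it is either a product of elements of $J$ or of the form $xv$. In the first case $\int\psi$ vanishes on it because $J$ is an isotropic subring. In the second case it vanishes by our choice. Thus Lemma \ref{lem.sullivan} gives a self-dual cotruncation $\gamma:E\to Q$ such that $\gamma_*[E]$ is rationally spherical. This class is not zero, since $J^{n-1}=H^{n-1}(E)$.

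From here we follow the method of \cite{KL} and \cite{WR}. Attach an $n$-cell to $Q$ along a sphere representing a nonzero multiple of $\gamma_*[E]$, and call the result $\widehat Q$. Then $H^*(\widehat Q)\to H^*(E)$ is injective, with image
\[ \widehat J=\Q\cdot 1\oplus\Bigl\{x\in J\ \Big|\ \int x=0\Bigr\}. \]
This subspace is isotropic and has the same dimension as $J$, so $\widehat J^\perp=\widehat J$. Regard $\gamma$ as an inclusion by means of the mapping cylinder. The class $[E]$ is the boundary of some $u\in H_n(\widehat Q,E)$. The coboundary identifies $H^{*+1}(\widehat Q,E)$ with $H^*(E)/\widehat J$, and
\[ \langle a\cup\delta y,u\rangle=\pm\int (a|_E)\,y\qquad\text{for }a\in H^*(\widehat Q),\ y\in H^*(E). \]
Since $\widehat J^\perp=\widehat J$, this pairing is perfect. So $(\widehat Q,E)$ is a rational Poincar\'e pair. The union of two Poincar\'e pairs along their common boundary is a Poincar\'e duality space, by the Mayer--Vietoris sequence and the five lemma (see \cite[\S I.3]{BR}). This applies to $\widehat{IX}=M\cup_E\widehat Q$.

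Finally let $n=4d$. Let $F\subset H^{2d}(\widehat{IX})$ be the kernel of restriction to $\widehat Q$, which is the image of $H^{2d}(M,E)$. By Lefschetz duality, its orthogonal complement $F'$ for the intersection form is the kernel of restriction to $M$. A class in $F'$ comes from $H^{2d}(\widehat Q,E)$, and this group maps to zero in $H^{2d}(\widehat Q)$. Hence $F'\subset F$, and the intersection form is Witt equivalent to the induced form on $F/F'$. The latter is the intersection form on $\im(H^{2d}(M,E)\to H^{2d}(M))$.
\end{proof}

\begin{corollary}\label{cor.var}
Let $X$ be a singular complex projective variety of pure dimension $d\geq 2$ whose singular locus has dimension at most $d/3$. Then $X$ has a self-dual intersection space $IX$ with a rational Poincar\'e completion $IX\cup e^{2d}$. This holds in particular for every singular normal projective threefold.
\end{corollary}
\begin{proof}
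Choose a Whitney stratification whose top stratum is the smooth locus, and triangulate. All strata have even codimension, so $X$ is a Witt space. If the singular locus has complex dimension $s\leq d/3$, then $k=d-s\geq 2$ and $n=2d\leq 3k\leq 4k-2$.
\end{proof}

\section{Sphere Bundles and Toric Links}\label{sec.examples}

In the first two examples, $E$ is the boundary of a disc bundle $M$. We form the two strata space $X$ by gluing $M$ to the cone bundle of a fibration $E\to B$.

\begin{example}[No Moore approximation]
Let $\xi$ be an oriented $4$-plane bundle over $S^2\times S^2$ with nonzero Euler class, pulled back from $S^4$. Let $E=S(\xi)$, fibered over the first factor $B=S^2$. The link is $S^2\times S^3$. For the middle perversity we have $n=8$, $b=2$ and $k=l=3$.

The Gysin sequence gives $H^4(E)=0$. On the other hand, $I_{\bar m}H^4(T)\cong H^2(B;H^2(L))\cong\Q$ by Remark \ref{rem.sheaf}. So $H_4(E)\to I^{\bar m}H_4(T)$ is not onto. By \cite[Proposition 6.5]{BC}, there is no equivariant Moore approximation of degree $3$ for any structure group. Nevertheless Theorem \ref{thm.witt} gives a self-dual intersection space with a Poincar\'e completion.
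\end{example}

\begin{example}[Sharpness]\label{ex.sharp}
Let $k\geq 2$ be even and let $l\geq k$. Since $H^*(BSO(k+1))=\Q[p_1,\dots,p_{k/2}]$, there is an oriented $(k+1)$-plane bundle over $S^{2k}$ with $p_{k/2}\neq 0$. Let $\xi$ be its pullback along a degree one map $S^{k+1}\times S^{k-1}\to S^{2k}$. Then $p_{k/2}(\xi)=\lambda ty$ with $\lambda\neq 0$, where $t$ and $y$ are the generators of degrees $k+1$ and $k-1$.

Let $Y=S^{l-k}$ if $l>k$, and let $Y$ be a point if $l=k$. Fiber $E=S(\xi)\times Y$ over $B=S^{k+1}$. The link $S^{k-1}\times S^k\times Y$ has dimension $k+l-1$. Choose $\bp$ with $\bp(k+l)=l-1$. The cutoff degrees are then $k$ and $l$, and $b=k+1$.

Let $x\in H^k(E)$ be the Euler class of the tangent bundle along the fibers of $S(\xi)\to S^{k+1}\times S^{k-1}$. It is nonzero on these fibers, and
\[ x^2=p_{k/2}(\xi)=\lambda ty\neq 0 \]
by the Leray--Hirsch theorem. The classes $x$, $y$ and those of $Y$ generate the cohomology of the link, so Remark \ref{rem.sheaf} applies. It shows that $Z^k_\bp=0$ and $ty\in Z_\bp$. Thus every complement of $Z_\bp$ contains $x$, and none contains $x^2$. No complement is a subring, so no $\bp$-cotruncation exists.

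Hence Theorem \ref{thm.main}(1) fails for $b=\min(k,l)+1$. For $l=k$ we get a Witt space with $n=3k+1$, so the bound $n\leq 3k$ in Theorem \ref{thm.witt} is sharp as well.

Here $R\pi_*\Q$ is the direct sum of its shifted cohomology sheaves. By the splitting criterion of \cite{AB}, $X$ has an intersection space complex. But a fiberwise truncation would give a $\bp$-cotruncation, so there is none. This answers question (2) of \cite[Section 2.6]{AB} in the negative.
\end{example}

\begin{example}[A flat bundle with nonzero obstruction]
Let $\eta$ be an oriented plane bundle with nonzero Euler number over a closed oriented surface $B$. Let $E$ be the bundle of rays in $\eta\oplus\R$. The structure group of $\eta$ fixes the two poles of the link $S^2$, which give disjoint sections $s_\pm$. Each pole is an equivariant Moore approximation of degrees $1$ and $2$.

Use $s_+$ in both degrees. Then $\ker s_+^*$ contains the Poincar\'e dual of $s_-(B)$, whose square is nonzero. So (H2) fails. For $B=S^2$ and Euler number one, this is \cite[Example 6.13]{BC}. If $B$ has genus at least $2$, we may take $\eta$ flat with group $SL_2(\R)$, by Milnor \cite{MI}. Thus the finiteness of $\pi_1(B)$ in \cite[Theorem 7.1]{BC} cannot simply be omitted.

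In all these cases Proposition \ref{prop.embedded} restores duality: use $s_+$ in one degree and its complement, which retracts to $s_-$, in the other.
\end{example}

\begin{example}[Toric links]
Let $X$ have two strata. Suppose that the link is a $4$-dimensional symplectic toric manifold and that the structure group is the acting torus. By \cite[Proposition 12.3]{BC}, the link has equivariant Moore approximations of all degrees that are compact submanifolds with boundary. Theorem \ref{thm.main}(3) therefore gives dual pairs of intersection spaces for all complementary perversities, over any base and for any twisting of the bundle.
\end{example}

\end{document}
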